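# Center-of-mass equipartition and certified fluctuation thermometry in a Fermi-Hubbard gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that density images of a harmonically trapped Fermi-Hubbard gas determine its temperature within explicit bounds, at fixed atom number and any interaction strength. The bounds require no local density approximation, no decay of correlations, and no equation of state. They follow from an equipartition law for the center of mass, which survives on a lattice even though Kohn's theorem does not. After averaging the trap position over one site, the relative bias is at most $kt/6T^2$, where $k$ is the trap stiffness and $t$ the tunneling. Nearest-neighbor counts, including doublon-hole pairs, sharpen this bound. We also give bounds for a trap held fixed, and show that the averaged thermometer needs a number of images that is optimal up to a constant when the interactions are unknown.

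---

Quantum gas microscopes give access to strongly correlated fermions one atom at a time [1]. Fermi-Hubbard experiments now reach temperatures at which controlled calculations for the doped model become very difficult [2]. Assigning a temperature by comparison with such calculations makes the simulator depend on the theory it is meant to test. A thermometer is needed whose accuracy can be established without solving the model.

Following a proposal by Zhou and Ho [3], Hartke, Oreg, Jia and Zwierlein [4] obtained the temperature of a 2D Fermi-Hubbard gas from site-resolved images of the total density, using

$$T\,\frac{\partial n_i}{\partial\mu}=\sum_j\langle \hat n_i\hat n_j\rangle_C , \tag{1}$$

where $C$ denotes the connected correlation. They also resolved the doublon-hole pairs that offset on-site fluctuations in the Mott insulator. Eq. (1) is exact in the grand canonical ensemble, but its use in a trap involves two approximations. The left side is inferred from the density profile through the local density approximation (LDA). The right side must be truncated, since at fixed atom number the full sum is zero. Both steps presume that correlations are short compared with the cloud, which is hardest to justify in cold and unexplored phases.

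The truncation has been studied numerically [5], and the method has been applied to SU($N$) and continuum gases [6]. Other recent thermometers rely on a computed correlation function or a calibrated equation of state [7]. Quantum corrections to static fluctuation-dissipation relations have also been analyzed [8]. To our knowledge, none of these works bounds the total systematic error for a finite, interacting lattice gas in a trap.

In this Letter, we replace Eq. (1) by a sum rule with a proven error bound. Its origin is that moving the trap by one site moves the equilibrium state by exactly one site. This fixes the thermal fluctuations of the center of mass in every phase, and confines $T$ to an interval that can be read off the images. Proofs are given in the Supplementary Materials.

We set $\hbar$, $k_B$ and the lattice spacing to one, and consider $N$ spin-1/2 fermions on the square lattice in the canonical state of

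$$H_s=-t\sum_{\langle ij\rangle,\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.}\big)+W+\frac k2\sum_i(x_i-s)^2\,\hat n_i . \tag{2}$$

Here $s$ is the trap position. The term $W$ is any function of the occupations that is bounded below and invariant under a one-site translation $e$ along $x$. It also confines the gas along $y$, so that the partition function is finite at all temperatures. This covers a Hubbard interaction $U$ of either sign, an uncalibrated transverse trap, and interactions of any range. Two dimensionless numbers control our results:

$$\gamma=\frac{kt}{6T^2},\qquad \Lambda=\frac{kN}{T}.$$

When a 2D cloud is enlarged at fixed shape, central filling and temperature, $\Lambda$ stays constant and $\gamma\propto1/N$.

Let an overbar denote the average over $s\in[0,1]$ at fixed $T$. For any real weights $g_i$ of at most linear growth, we find

$$T\sum_i(g_{i+e}-g_i)\langle\hat n_i\rangle_{s=0}=\sum_{ij}g_i\,\overline{k(x_j-s)\langle\hat n_i\hat n_j\rangle_C}\;-\;r,
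\qquad |r|\le\gamma T\sqrt{NG/2}, \tag{3}$$

where $G=\sum_{\langle ij\rangle}(g_i-g_j)^2\,\overline{\langle\hat n_i+\hat n_j\rangle}$. The left side contains the measured density gradient. The right side correlates the density with the total trap force. If correlations are short ranged, the force can be evaluated at site $i$, and Eq. (1) with the LDA is recovered. Eq. (3) holds without that step, and a smooth bump $g$ turns it into a thermometer for a chosen part of the cloud.

In the continuum, force sum rules of this type follow from infinitesimal translations [9]. A lattice has no such symmetry. The average over one period takes its place, as it does in quantized pumping [10].

The choice $g_i=x_i$ removes the density gradient altogether. Define $X=\sum_ix_i\hat n_i$, which is $N$ times the center of mass, and

$$\Theta=\frac kN\,\overline{\operatorname{Var}X},\qquad \omega^2=\frac kN\,\big|\overline{\langle K_x\rangle}\big|\le2kt,$$

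where $K_x$ is the tunneling term along $x$. Then, for all $N$, $W$ and $T>0$,

$$T\;\le\;\Theta\;\le\;\frac\omega2\coth\frac{\omega}{2T}\;\le\;(1+\gamma)\,T. \tag{4}$$

This is our central result. The measured $\Theta$ always bounds the temperature from above. Whenever $\Theta>\omega/2$, it also gives the lower bound $T\ge\omega/[2\operatorname{artanh}(\omega/2\Theta)]$. The first inequality is saturated at $t=0$. The second is saturated by one atom in the continuum limit, where it becomes a harmonic oscillator.

Without a lattice, Kohn's theorem [11] makes the center of mass an independent oscillator. In a lattice, the center of mass couples to the relative motion, and its dynamics depends strongly on interactions [12]. Eq. (4) shows that its equilibrium variance remains universal, even for a cloud with Mott and band insulating regions.

The width of the interval can be bounded from the same images. Let $N_{ab}$ be the mean number of sites with $(n_i,n_{i+e})=(a,b)$, averaged over $s$. Then

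$$\omega^2\le\frac{2kt}{N}\Big[\sqrt{N_{01}N_{10}}+\sqrt{N_{12}N_{21}}+\sqrt{2N_{11}}\big(\sqrt{N_{20}}+\sqrt{N_{02}}\big)\Big]. \tag{5}$$

Any upper bound on $\omega$ may be inserted in the coth in Eq. (4). The first two terms count mobile holes and doublons. The last contains the nearest-neighbor doublon-hole pairs observed in Ref. [4]. These pairs thus limit how much of the variance a Mott region can contribute through quantum motion.

We next hold the trap fixed. The lattice can now pin the cloud, as happens for generic $s$ when $t=0$ and $T\to0$. Pinning is, however, exponentially weak at small $\Lambda$, whatever the interactions. For $\Lambda\le2$ and every $s$,

$$(1-\eta)\,T\le\frac kN\operatorname{Var}X\le(1+\eta+\gamma)\,T,\qquad \eta=\frac{80}{\Lambda}e^{-2\pi^2/\Lambda}<0.0021. \tag{6}$$

The exponential parallels the washing out of Coulomb blockade by temperature [13], with $s$ in the role of the gate charge. Small $\Lambda$ is reached by elongating the cloud along $x$. For $N=500$, $k=0.002\,t$ and $T=0.5\,t$, Eq. (6) guarantees a bias below $0.4\%$ at every $U$. For a tighter trap with $N=1000$, $k=0.05\,t$ and $T=0.7\,t$, where $\Lambda\approx71$, Eq. (4) guarantees less than $1.8\%$.

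At large $\Lambda$, a fixed trap still reveals $T$ through the full distribution of $X$. Let $D=X-X'$ be the difference between two independent images at the same $s$. If $k\le T$ and $\gamma(1+\Lambda)\le1/13$, then

$$\big\langle e^{k(D-N)/T_*}\big\rangle=1\quad\text{has a unique solution }T_*\in(0,\infty),\quad\text{and}\quad(1-2\gamma)\,T_*\le T\le T_*. \tag{7}$$

Classically, this is Jarzynski's equality [14] for shifting two traps by one site in opposite directions. Eq. (7) determines $T$ with a bias of order $1/N$ from a single equilibrium state. The exponential average relies on rare events at large $\Lambda$, so Eq. (4) is then the practical choice.

Small bias is useful only if the statistical error is also controlled. Take $M$ independent pairs of images, with each pair sharing a uniformly random $s$ that need not be known. Let $\hat T$ be the sample mean of $kD^2/2N$. For $\gamma\le1/12$,

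$$\Big\langle\big(\hat T/T-1\big)^2\Big\rangle\le\frac{14\,(1+\Lambda)}{M}+\gamma^2. \tag{8}$$

For $\Lambda\le2$ this also holds at fixed $s$, with $\gamma$ replaced by $\gamma+\eta$. The factor $1+\Lambda$ allows for a strongly pinned cloud. If $D$ is Gaussian with a variance independent of $s$, the relative variance of $\hat T$ is just $2/M$.

The statistical scaling in Eq. (8) cannot be improved while $t$ and $W$ are treated as unknown. Let $N\ge2$ and $0<\epsilon\le1$. With fewer than

$$\frac{1+\Lambda}{12\,\epsilon^2} \tag{9}$$

images at uniformly random trap positions, no procedure distinguishes $T$ from $(1+\epsilon)T$ with error probability below $1/4$ for all models (2).

A stronger statement holds for $\Lambda\le2$ and $\gamma\le1/12$. Every such gas has a partner of the form (2), in the same trap along $x$ but at temperature $(1+\epsilon)T$. Telling the two apart at this error level takes at least $1/3\epsilon^2$ copies, with any quantum measurement. The partner has rescaled couplings and an additional weak long-range interaction. Averaging over many patches, as in Ref. [4], yields more precision per image than Eq. (8). That gain therefore requires prior knowledge of the system, such as a short correlation length.

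In conclusion, we have put fluctuation thermometry of trapped lattice fermions on a rigorous footing, with error bounds that hold for every interaction and in every phase. The remaining assumptions are global thermal equilibrium, a calibrated trap along one axis, and a lattice that is uniform along that axis. Experimentally, the trap must be stable within each pair of images to better than the thermal center-of-mass spread of $\Lambda^{-1/2}$ sites. Two decoupled, separately read layers of a bilayer microscope could supply such a pair in one shot.

## Supplementary Materials

### A. Response to a trap displacement

Write $\beta=1/T$, $Z(s)=\operatorname{Tr}e^{-\beta H_s}$, $Y=X-Ns$ and $B=NT/k=N^2/\Lambda$. For complex $u$,

$$-\beta H_{s+u}=-\beta H_s+\beta k\,uY-\Lambda u^2/2. \tag{S1}$$

We have $K_x=-t(R+R^\dagger)$, where $R=\sum_{i\sigma}c^\dagger_{i+e,\sigma}c_{i\sigma}$ raises $X$ by one. In particular, $\|K_x\|\le2tN$.

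The trace identities and inequalities below are first derived in a finite box. To remove the box, expand in the tunneling, which connects each Fock state $c$ to at most $4N$ others. By Jensen's inequality in imaginary time, order $p$ of $\operatorname{Tr}e^{\theta X}e^{-\beta H_s}$ is bounded by

$$\frac{(4N\beta t\,e^{|\theta|})^p}{p!}\sum_c e^{|\theta X(c)|-\beta\operatorname{Re}\langle c|H_s|c\rangle}.$$

The sum is finite because $W$ is bounded below, $X^2\le N\sum_ix_i^2\hat n_i$, and the partition function is finite at $\beta/2$. The traces and their derivatives therefore converge locally uniformly in complex $s$ and $\theta$. Insertions of tunneling terms or of polynomials in the positions are treated in the same way. Translation symmetry is used only after this limit.

For the thermal state $\rho$, define the Kubo correlation

$$(A;A')=\int_0^1 d\lambda\,\operatorname{Tr}\big(\rho^{1-\lambda}A\rho^{\lambda}A'\big)-\langle A\rangle\langle A'\rangle .$$

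Duhamel's formula and Eq. (S1) give, for $A$ independent of $s$,

$$\partial_s\langle A\rangle=\beta k\,(A;X),\qquad (X;X)=B\Big[1+\frac{(\ln Z)''}{\Lambda}\Big]. \tag{S2}$$

Translation by $e$ maps $H_s$ to $H_{s+1}$. Hence $Z$ is an entire function of period one, and $\langle\hat n_{i+e}\rangle_{s+1}=\langle\hat n_i\rangle_s$. Integrating Eq. (S2) over one period with $A=N_g\equiv\sum_ig_i\hat n_i$ yields

$$k\,\overline{(N_g;X)}=T\sum_i(g_{i+e}-g_i)\langle\hat n_i\rangle_0,\qquad \overline{(X;X)}=B. \tag{S3}$$

Since $(X;X)\ge0$, we also have $(\ln Z)''\ge-\Lambda$. Thus $\ln Z(s\pm1)\ge\ln Z(s)\pm(\ln Z)'(s)-\Lambda/2$, and periodicity implies

$$|(\ln Z)'|\le\Lambda/2. \tag{S4}$$

### B. Quantum part of the fluctuations

Images measure equal-time correlations. We compare these with Kubo correlations through the inequalities of Harris and of Falk and Bruch [15], whose derivation we recall.

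Let $E_m$ and $p_m$ be the energies and thermal weights. For Hermitian $A$, set

$$z_{mn}=\frac{\beta(E_n-E_m)}2,\qquad w_{mn}=\big|(A-\langle A\rangle)_{mn}\big|^2\,\frac{p_m-p_n}{2z_{mn}}\ge0,$$

with the last fraction equal to $p_m$ when $E_m=E_n$. Then

$$(A;A)=\sum w,\qquad \operatorname{Var}A=\sum w\,z\coth z,\qquad \beta\langle[A,[H,A]]\rangle=4\sum w\,z^2. \tag{S5}$$

The expansion $z\coth z=1+\sum_{l\ge1}2z^2/(z^2+\pi^2l^2)$ shows that this function is concave in $z^2$ and lies between $1$ and $1+z^2/3$. The symmetric bilinear form $Q(A,A')=\tfrac12\langle\{A,A'\}\rangle_C-(A;A')$ therefore satisfies

$$0\le Q(A,A)\le\frac\beta{12}\langle[A,[H,A]]\rangle .$$

Only tunneling fails to commute with $N_g$, so

$$[N_g,[H,N_g]]=t\sum_{\langle ij\rangle,\sigma}(g_i-g_j)^2\big(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.}\big)\le t\sum_{\langle ij\rangle}(g_i-g_j)^2(\hat n_i+\hat n_j).$$

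In particular, $[X,[H,X]]=-K_x$. It follows that

$$\overline{Q(N_g,N_g)}\le\frac{\beta tG}{12},\qquad 0\le Q(X,X)\le\frac{\beta tN}{6}=\gamma B. \tag{S6}$$

Eq. (S3) gives Eq. (3) with $r=k\,\overline{Q(N_g,X)}$. The shift from $x_j$ to $x_j-s$ has no effect at fixed $N$. The bound on $r$ follows from Eq. (S6) and the Cauchy-Schwarz inequality.

For Eq. (4), take $A=X$ in Eq. (S5). By Eq. (S3), $w_{mn}\,ds/B$ is a probability measure. Under this measure, $z\coth z$ has mean $\Theta/T$ and $z^2$ has mean $\omega^2/4T^2$. Jensen's inequality gives

$$1\le\frac\Theta T\le\frac{\omega}{2T}\coth\frac\omega{2T}\le1+\frac{\omega^2}{12T^2}\le1+\gamma .$$

### C. Kinetic energy from nearest-neighbor counts

The operator $\sum_\sigma c^\dagger_{i\sigma}c_{i+e,\sigma}$ has four nonzero blocks between sectors of fixed $(n_i,n_{i+e})$. The blocks $(0,1)\to(1,0)$ and $(1,2)\to(2,1)$ have norm one. The blocks $(1,1)\to(2,0)$ and $(0,2)\to(1,1)$ connect a spin singlet to a doublon-hole pair and have norm $\sqrt2$.

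By Cauchy-Schwarz, the expectation of a block is at most its norm times the geometric mean of the two sector probabilities. Sum over bonds, average over $s$, and apply Cauchy-Schwarz again. Multiplying by $2t$ to include the Hermitian conjugate gives Eq. (5).

### D. Pinning to the lattice

We use the following consequence of Hölder's inequality. Suppose that $\mathcal U'=A(\lambda)\,\mathcal U$ on an interval of length one, starting from the identity. At the end of the interval,

$$|\operatorname{Tr}\mathcal U|\le\exp\int d\lambda\,\ln\operatorname{Tr}e^{\operatorname{Re}A(\lambda)},\qquad \operatorname{Re}A=\tfrac12(A+A^\dagger). \tag{S7}$$

To see this, write $\mathcal U$ as the limit of a product of $p$ factors $e^{\operatorname{Re}A(\lambda_j)/p}$ separated by unitaries. The trace of the product is bounded by the product of their Schatten $p$-norms, which is $\prod_j(\operatorname{Tr}e^{\operatorname{Re}A(\lambda_j)})^{1/p}$.

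For real $s$ and $v$, Eqs. (S1) and (S7) give $|Z(s+iv)|\le e^{\Lambda v^2/2}Z(s)$. In the Fourier coefficient $Z_m=\int_0^1Z(s)e^{-2\pi ims}ds$, periodicity lets us move the contour to $v=-2\pi m/\Lambda$. Therefore

$$|Z_m|\le Z_0\,q^{m^2},\qquad q=e^{-2\pi^2/\Lambda}.$$

For $\Lambda\le2$ we have $q<5.2\times10^{-5}$. Summing the Fourier series gives

$$|Z/Z_0-1|\le2.1\,q,\qquad |Z'|/Z_0\le13\,q,\qquad |Z''|/Z_0\le79\,q. \tag{S8}$$

Hence $|(\ln Z)''|\le80\,q=\eta\Lambda$. Together with Eqs. (S2) and (S6), this proves Eq. (6).

### E. Counting statistics of the center of mass

For real $|\theta|\le1$ we claim

$$\ln\langle e^{\theta Y}\rangle=\frac{B\theta^2}2+\ln\frac{Z(s+\theta T/k)}{Z(s)}+\Delta,\qquad 0\le\Delta\le\frac{12}{23}\gamma B\theta^2. \tag{S9}$$

By Eq. (S1), $e^\Delta=\operatorname{Tr}(e^{\theta Y}e^{-\beta H})/\operatorname{Tr}e^{\theta Y-\beta H}$. The lower bound is the Golden-Thompson inequality [16], $\operatorname{Tr}e^{A+A'}\le\operatorname{Tr}e^Ae^{A'}$ for Hermitian matrices.

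For the upper bound we use an imaginary gauge transformation, a device due in this setting to Koma and Tasaki [17]. For $-\frac12\le\lambda\le\frac12$, let

$$\mathcal U(\lambda)=e^{\lambda\theta Y}e^{-(\lambda+1/2)\beta H}e^{\theta Y/2}.$$

This starts at the identity and ends with trace $\operatorname{Tr}(e^{\theta Y}e^{-\beta H})$. Its generator is $A(\lambda)=\theta Y-\beta e^{\lambda\theta Y}He^{-\lambda\theta Y}$. The conjugation multiplies $R$ by $e^{\lambda\theta}$ and $R^\dagger$ by $e^{-\lambda\theta}$, and leaves all other terms unchanged. Thus

$$\operatorname{Re}A=\theta Y-\beta H-\beta(\cosh\lambda\theta-1)K_x\le\theta Y-\beta H+2\beta tN(\cosh\lambda\theta-1).$$

Eq. (S7) gives

$$\Delta\le2\beta tN\Big[\frac{\sinh(\theta/2)}{\theta/2}-1\Big].$$

The bracket is at most $\theta^2/23$ for $|\theta|\le1$, and $2\beta tN=12\gamma B$. This proves Eq. (S9).

For the difference of two images, let $\Psi(\theta)=\ln\langle e^{\theta D}\rangle$. Put $u=\theta T/k$, so that $B\theta^2=\Lambda u^2$ and $N\theta=\Lambda u$. Adding Eq. (S9) at $\theta$ and $-\theta$ gives

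$$0\le\Psi(\theta)-\Phi(u)\le1.05\,\gamma\Lambda u^2,\qquad \Phi(u)=\Lambda u^2+\ln\frac{Z(s+u)Z(s-u)}{Z(s)^2}. \tag{S10}$$

### F. Statistical error

Let $\gamma\le1/12$, and choose $\theta_0=(N^2+B)^{-1/2}\le1$. With $a=N\theta_0$, we have $B\theta_0^2=1-a^2=1/(1+\Lambda)$.

At this value of $\theta$, Eq. (S4) gives $\Phi\le1-a^2+a\le5/4$. Eq. (S10) then gives $0\le\Psi(\theta_0)\le1.34$ for every $s$. On this range, $e^\Psi-1\le2.11\,\Psi$. Since the distribution of $D$ is symmetric,

$$\frac{\theta_0^2}{2}\langle D^2\rangle+\frac{\theta_0^4}{24}\langle D^4\rangle\le e^{\Psi(\theta_0)}-1\le2.11\,\Psi(\theta_0). \tag{S11}$$

The first term yields a bound valid at every $s$:

$$(X;X)\le\operatorname{Var}X=\tfrac12\langle D^2\rangle\le3(1+\Lambda)B. \tag{S12}$$

The logarithm in $\Phi$ averages to zero over $s$, so $\overline{\Psi(\theta_0)}\le1.09\,B\theta_0^2$. For $\Lambda\le2$ the same bound holds at each $s$, because $\Phi\le(1+\eta)\Lambda u^2$. In either case, the second term of Eq. (S11) bounds the fourth moment of $D$ by $56(1+\Lambda)B^2$.

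The single-pair estimate $kD^2/2N=TD^2/2B$ thus has variance at most $14(1+\Lambda)T^2$. Its bias is bounded by Eq. (4) or Eq. (6). Averaging $M$ independent pairs proves Eq. (8).

### G. Thermometry from the exponential average

The condition in Eq. (7) reads $\Psi(\theta)=N\theta$ at $\theta=k/T_*$. The function $\Psi$ is even and strictly convex, with $\Psi(0)=0$. Hence $\Psi(\theta)/\theta$ increases strictly from zero, and there is at most one positive root. Since $k\le T$, Eq. (S10) applies for $0\le u\le1$.

At $u=1$, periodicity gives $\Psi\ge\Phi(1)=\Lambda=N\theta$. At $u=1-\delta$, it gives

$$\Phi(1-\delta)-\Lambda(1-\delta)=\Phi(\delta)-\Lambda\delta .$$

By Eqs. (S2) and (S12), $\Phi''\le6\Lambda(1+\Lambda)$, and so $\Phi(\delta)\le3\Lambda(1+\Lambda)\delta^2$. Taking $\delta=2\gamma$, we obtain at $u=1-2\gamma$

$$\Psi-N\theta\le\gamma\Lambda\,\big[12\gamma(1+\Lambda)-2+1.05\big]\le0 .$$

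The root therefore lies in $1-2\gamma\le u\le1$. Since $u=T/T_*$, this proves Eq. (7).

### H. Lower bounds on the number of images

By Pinsker's inequality, two states with relative entropy below $1/2$ have trace distance below $1/2$. Every test between them then errs with probability above $1/4$ on at least one of the two. We construct such pairs, with $0<\epsilon\le1$.

First take any gas with $\Lambda\le2$, $\gamma\le1/12$ and $N\ge2$. Its partner has $T'=(1+\epsilon)T$ and

$$H'_s=(1+\epsilon)H_s-\epsilon\,\frac{kY^2}{2N}.$$

This has the form (2) with the same $k$, with $t'=(1+\epsilon)t$, and with

$$W'=(1+\epsilon)W+\frac{\epsilon k}{4N}\sum_{ij}(x_i-x_j)^2\,\hat n_i\hat n_j .$$

Its thermal state is $\rho_\lambda\propto\exp(-\beta H_s+\lambda\mathcal E)$, where $\mathcal E=Y^2/2B$ and $\lambda=\epsilon/(1+\epsilon)$. Taylor's formula for the logarithm of the partition function gives the relative entropy

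$$S(\rho_0\|\rho_\lambda)=\int_0^\lambda d\nu\,(\lambda-\nu)\,(\mathcal E;\mathcal E)_\nu\le\frac{\lambda^2}{2}\max_\nu\langle\mathcal E^2\rangle_\nu .$$

Every intermediate $\rho_\nu$ is also a thermal state of the form (2). Its parameters obey $\Lambda_\nu\le2$, $\gamma_\nu\le1/12$ and $2\le B_\nu\le(1+\epsilon)B$. At $\theta^2=2/B_\nu$, Eqs. (S8) and (S9) give $\langle\cosh\theta Y\rangle_\nu<3$. Hence $\langle Y^4\rangle_\nu\le12B_\nu^2$ and $\langle\mathcal E^2\rangle_\nu\le3(1+\epsilon)^2$. The relative entropy per copy is thus at most $3\epsilon^2/2$ at every $s$, so at least $1/3\epsilon^2$ copies are needed.

For $\Lambda\ge2$, take $t=0$. Let $W$ vanish on the $x$ translates of one configuration and equal $L+\sum_iy_i^2\hat n_i$ otherwise. As $L\to\infty$, the image distribution converges in total variation, uniformly in $s$, to that of a rigid cloud. Its displacement $\xi=Y/N$ takes values in $\xi_0+\mathbb Z$ with weights $e^{-\Lambda\xi^2/2}$. For uniform $s$, the offset $\xi_0$ is uniform on $[-\frac12,\frac12]$.

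Put $v_j=(\xi_0+j)^2-\xi_0^2\ge0$. Then

$$\operatorname{Var}(\xi^2)\le\big\langle(\xi^2-\xi_0^2)^2\big\rangle\le\sum_{j\ne0}v_j^2\,e^{-\Lambda v_j/2}.$$

Each $v_j$ is uniform on $[j^2-|j|,\,j^2+|j|]$, with density at most $1/2$. These intervals cover the positive axis once for $j>0$ and once for $j<0$. Therefore

$$\overline{\operatorname{Var}(\xi^2/2)}\le\frac14\int_0^\infty v^2e^{-\Lambda v/2}\,dv=\frac4{\Lambda^3}.$$

Apply Taylor's formula as before, now between $\Lambda$ and $\Lambda'=\Lambda/(1+\epsilon)$. The mean relative entropy per image is at most $2(\Lambda-\Lambda')^2/\Lambda'^3\le4\epsilon^2/\Lambda$, even if $s$ is known. Any number of images below $\Lambda/8\epsilon^2$ is therefore insufficient once $L$ is large enough. The two cases together give Eq. (9).

### I. Imaging loss, trap noise and anharmonicity

Suppose each atom is detected independently with probability $p$. The law of total variance gives

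$$\operatorname{Var}X_{\rm obs}=p^2\operatorname{Var}X+(1-p)\sum_ix_i^2\langle n_{i,\rm obs}\rangle ,$$

so a measured loss rate can be removed exactly from $\Theta$. Eq. (8) refers to ideal detection.

Suppose next that the trap moves between the two images of a pair, by an amount independent of $s$. Both positions remain uniform modulo one site. The mean of $D^2$ then gains only the squared difference of the two mean values of $X$. Such noise preserves the upper bound on $T$.

Finally, let the trap be $V(x-s,y)$, where $V-kx^2/2$ is bounded and has bounded, continuous first and second $x$ derivatives. Define the force $F=\sum_i(\partial_xV)_i\hat n_i$ and the curvature $\mathcal C=\sum_i(\partial_x^2V)_i\hat n_i$. Then $(\ln Z)''=\beta^2(F;F)-\beta\langle\mathcal C\rangle$, and periodicity gives $\overline{(F;F)}=T\,\overline{\langle\mathcal C\rangle}$. The argument of Sec. B proves the first two inequalities of Eq. (4) with

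$$\Theta=\frac{\overline{\operatorname{Var}F}}{\overline{\langle\mathcal C\rangle}},\qquad \omega^2=\frac{\overline{\langle[F,[H,F]]\rangle}}{\overline{\langle\mathcal C\rangle}} .$$
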